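\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Exceptional factorizations of quadratic iterates]{Exceptional factorizations of the iterates of $x^2+1/c$ over $\mathbb{Q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the factorization over $\Q$ of the iterates of $x^2+1/c$, where $c\neq 0,-1$ is an integer. DeMark, Hindes, Jones, Misplon, Stoll, and Stoneman conjectured that, apart from five values of $c$, no iterate has more irreducible factors than the second, and they verified this for $|c|\le 10^9$. We prove their conjecture for every $c$ with at most $\kappa\log|c|/\log\log|c|$ distinct prime factors, where $\kappa>0$ is an effective absolute constant. With $\kappa>1$ this would cover all large $|c|$. We also show that the conjecture fails for at most $O((\log X\log\log X)^3)$ integers with $|c|\le X$, and that at most $O((\log\log X)^2)$ of these have an irreducible second iterate. The proofs use three estimates of Runge--Sprind\v{z}uk type that are uniform in the iterate.
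\end{abstract}

\maketitle

\section{Introduction}

Given a polynomial $f$ over a field $K$, write $f^n$ for its $n$-fold composite, with $f^0(x)=x$. If every $f^n$ is separable, their roots form the levels of a rooted tree in which $\beta$ is joined to $f(\beta)$, and the absolute Galois group of $K$ acts on this tree. The orbits on level $n$ correspond to the irreducible factors of $f^n$. One calls $f$ \emph{eventually stable} when their number stays bounded; see \cite{JL} for this notion and its uses.

For $x^2+r$ over $\Q$, an Eisenstein argument of Hamblen, Jones, and Madhu \cite{HJM} bounds the number of factors as soon as a prime divides the numerator of $r\ne0$. The remaining family is the subject of the paper \cite{D} of DeMark, Hindes, Jones, Misplon, Stoll, and Stoneman, and of this one. Throughout,
\[ f(x)=f_r(x)=x^2+r,\qquad r=1/c,\qquad c\in\Z\setminus\{0,-1\}, \]
and $k_n$ is the number of irreducible factors of $f^n$ over $\Q$. Clearly $k_n\le k_{n+1}$.

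\begin{definition}
We call $c$ \textbf{exceptional} if $k_n>k_2$ for some $n$. The least such $n$ is the \textbf{level} $n(c)$ of $c$.
\end{definition}

The second iterate is understood \cite[Section 2]{D}. One has $k_2=3$ if $c=-(m^2-1)^2$ with $m\in\Z$, one has $k_2=2$ for the other $c$ of the form $-m^2$ or $4m^2(m^2-1)$, and $k_2=1$ otherwise. Five exceptional values are known, and for them all $k_n$ are determined in \cite[Theorem 1.5]{D}. The seven cases of \cite[Conjecture 1.7]{D} therefore amount to the following statement.

\begin{conjecture}[\cite{D}]\label{conj}
The only exceptional values of $c$ are $-16$, $-64$, $-576$, $-3135^2$, and $48$.
\end{conjecture}

Theorem 1.2 of \cite{D} proves this for $|c|\le10^9$. When $f^2$ is irreducible, \cite[Theorem 1.3]{D} proves it for $c$ negative, odd, squarefree, or at most $10^{1000}$, and under several other conditions. When $f^2$ is reducible, the results of \cite{D} on all iterates beyond $10^9$ require congruence conditions. More recently, McDermott \cite{McD} has treated $c\equiv2\bmod4$ by working over $\Q(i)$. Stoll \cite{St26} has obtained criteria for all iterates of $x^2+r$ to have maximal Galois group, under congruences modulo $4$ that exclude $r=1/c$ with $c$ positive and even. For $x^d+r$ with $d>2$, see \cite{LSS,Hin}.

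Let $\omega(c)$ be the number of distinct primes dividing $c$. For $|c|\ge2$ we also use the weighted count
\[ \nu(c)=\frac{(\log|c|)^2}{\sum_p (v_p(c)\log p)^2}, \]
which satisfies $1\le\nu(c)\le\omega(c)$ by the Cauchy--Schwarz inequality. Our main result applies whether or not $f^2$ is irreducible.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $C$ with the following property. If $|c|\ge2$ and
\[ |c|>(2\omega(c))^{C\omega(c)}, \]
then $k_n=k_2$ for all $n\ge2$, so that Conjecture \ref{conj} holds for $c$. The same is true with $\nu(c)$ in place of $\omega(c)$.
\end{theorem}

Every non-zero integer satisfies $|c|\ge\omega(c)!$. So a counterexample is bounded by a fixed power of the smallest positive integer with the same number of prime factors.

\begin{corollary}\label{cor}
There are effectively computable absolute constants $\kappa,C'>0$ such that $k_n=k_2$ for all $n\ge2$ whenever $|c|\ge3$ and one of the following holds:
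\begin{enumerate}
\item $\omega(c)\le\kappa\log|c|/\log\log|c|$;
\item some prime power dividing $c$ exceeds $\exp\bigl(C'\sqrt{\log|c|\log\log|c|}\bigr)$;
\item $c=\pm m^j$ with $m\in\Z$ and $j\ge C'$.
\end{enumerate}
\end{corollary}

For comparison, $\omega(c)\le(1+o(1))\log|c|/\log\log|c|$ for all $c$. We can also count the values that might escape.

\begin{theorem}\label{count}
Let $X\ge16$.
\begin{enumerate}
\item[(a)] There are $O\bigl((\log X\log\log X)^3\bigr)$ exceptional $c$ with $|c|\le X$.
\item[(b)] There are $O\bigl((\log\log X)^2\bigr)$ integers $c$ with $|c|\le X$ for which $f^2$ is irreducible and some $f^n$ is reducible.
\end{enumerate}
\end{theorem}

Here and below, the constants implied by $O$ and $\ll$ are absolute and effectively computable. Both theorems depend on locating the level of an exceptional value.

\begin{theorem}\label{level}
If $c$ is exceptional, then
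\[ \log|c|\ll 2^{n(c)}\ll \nu(c)^4\bigl(\log 2\nu(c)\bigr)^7. \]
In particular, $\log_2\log|c|-O(1)\le n(c)\le(4+o(1))\log_2\log|c|$.
\end{theorem}

The earlier bound \cite[Theorem 1.4]{D} is $n(c)\le\frac12\log_2c+O(1)$, for $f^2$ irreducible.

We do not prove Conjecture \ref{conj} in full, nor that it has only finitely many counterexamples. We have not computed our constants.

We end the introduction with a description of the method. The arguments of \cite{D} start from the fact that a new factorization forces a certain norm, taken down to $\Q$ or $\Q(\sqrt{-r})$, to be a square. We stop the norm higher up in the tree. This places $c$ on a curve with many points at infinity, to which Runge's method \cite{Runge} applies. The use of coverings for this purpose is developed by Levin \cite{Levin}. That a parameter with few prime factors rarely gives a reducible specialization is a principle due to Sprind\v{z}uk \cite{Spr}, Bombieri \cite{Bom}, and D\`ebes \cite{Deb}; see also Bilu and Masser \cite{BM}. Our auxiliary functions are modelled on theirs. Their constants depend on the curve, however, and our task is to control all the curves of the tower together.

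We prove three inequalities for an exceptional $c$ of level $n$. Section \ref{S:infty} uses the real place to give $\log|c|\ll2^n$. Section \ref{S:level} shows that the primes dividing $c$ must produce almost every pattern of signs in a family of square roots, which gives $n\ll\log2\nu(c)$. Section \ref{S:main} works with all pairs of roots of $f^n$ at once and gives $\log|c|\ll n\,\nu(c)$. The essential feature of this last bound is that it is linear in $n$, although the degree of $f^n$ is $2^n$. Section \ref{S:count} contains the proof of Theorem \ref{count}.

\section{Consequences of a new factorization}\label{S:prelim}

By \cite[Theorem 1.2]{D}, the exceptional values with $|c|<256$ are $-16$, $-64$, and $48$, all of level $3$. They affect only our constants, so we assume from now on that $|c|\ge256$. We write $\lambda=\log|c|$ and $\nu=\nu(c)$.

Put $t_j=f^j(0)$. For $j\ge1$ we have $t_j=a_j(c)/c^{2^{j-1}}$, where $a_j\in\Z[c]$ has degree $2^{j-1}-1$ and constant term $1$. The polynomial $a_j$ is separable, because $t_j\in\Z[r]$ is monic with derivative congruent to $1$ modulo $2$. We have
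\begin{equation}\label{E:tp}
|t_j|_p=|c|_p^{-2^{j-1}}\qquad\text{for $p\mid c$}.
\end{equation}
Hence $t_j\ne0$, and all $f^j$ are separable. Three further facts follow at once by induction. For complex $r$ with $|r|\le1/4$ we have $|t_j|\le2|r|$. For complex $r$ with $|r|\le1$, the roots of $f^j$ have modulus at most $2$. For $r=1/c$ and a root $\beta$ of $f^j$, the number $\sqrt{-c}\,\beta$ is an algebraic integer.

\begin{lemma}\label{L:square}
Let $c$ be exceptional of level $n$. Then $f^2$ has a monic irreducible factor $g$ such that $g\circ f^{n-3}$ is irreducible and the following hold.
\begin{enumerate}
\item We have $g(f^{n-2}(x))=\pm G(x)G(-x)$ for some $G\in\Q[x]$.
\item If $2\le\ell\le n-2$ and $\beta$ is a root of the irreducible polynomial $g\circ f^{\ell-2}$, then $t_{n-\ell}-\beta$ is a square in $\Q(\beta)$.
\item One of $\pm g(t_{n-2})$ is a square in $\Q$. If $g=f^2$, then $a_n(c)$ is a square.
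\end{enumerate}
\end{lemma}

\begin{proof}
Since $k_2=k_{n-1}<k_n$, there is a factor $g$ with $g\circ f^{n-3}$ irreducible and $g\circ f^{n-2}$ reducible. Let $\alpha$ be any root of $g\circ f^{n-3}$. By Capelli's lemma, $\alpha-r=y^2$ with $y\in\Q(\alpha)$. Then $\Q(y)=\Q(\alpha)$, so $f$ maps the conjugates of $y$ bijectively to those of $\alpha$. This gives (1), with $G$ the minimal polynomial of $y$.

For (2), choose $\alpha$ with $f^{n-1-\ell}(\alpha)=\beta$. Its minimal polynomial over $\Q(\beta)$ is $f^{n-1-\ell}(x)-\beta$, of even degree. So the norm of $\alpha-r$ to $\Q(\beta)$ is $f^{n-1-\ell}(r)-\beta=t_{n-\ell}-\beta$. Taking the norm to $\Q$ instead gives (3).
\end{proof}

\begin{lemma}\label{L:generic}
Let $R$ be an indeterminate. The Galois group of $f_R^n$ over $\Q(R)$ is the full automorphism group of the binary tree of depth $n$.
\end{lemma}

\begin{proof}
Stoll \cite{St92} proved that the Galois group of $f_1^n$ over $\Q$ is this full group for every $n$. The group of a separable specialization embeds in the generic group.
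\end{proof}

We normalize the absolute values of a number field $L$ to extend the usual ones on $\Q$, and put $d_v=[L_v:\Q_v]/[L:\Q]$. The product formula reads $\sum_vd_v\log|x|_v=0$, and the height is $h(x)=\sum_vd_v\log^+|x|_v$. By Jensen's formula, a non-zero $N\in\Z[X]$ satisfies
\begin{equation}\label{E:mahler}
\sum_{N(\xi)=0}h(\xi)\le\log\max_{|z|=1}|N(z)|,
\end{equation}
with roots counted according to multiplicity. We often use the facts that the binomial series $\sqrt{1+4y}$ lies in $1+y\Z[[y]]$, and that $|\sqrt{1+y}-1|\le|y|$ for complex $|y|<1$. We need Siegel's lemma in the following form.

\begin{lemma}\label{L:siegel}
Consider $E$ homogeneous linear equations over $\Z$ in $E+E'$ unknowns, with $E'>0$. Suppose the absolute values of the coefficients of the $i$th equation have sum at most $B_i$, where $B_i\ge1$. Then there is a non-zero integer solution with entries at most $(\prod_iB_i)^{1/E'}$ in absolute value.
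\end{lemma}

\begin{proof}
Let $H$ be the integer part of the stated bound. On $\{0,\dots,H\}^{E+E'}$ the vector of linear forms takes at most $(H+1)^E\prod_iB_i<(H+1)^{E+E'}$ values. Subtract two points with the same image.
\end{proof}

\section{The case where $c$ is large in terms of the level}\label{S:infty}

In this section we bound all exceptional values of one level together.

\begin{proposition}\label{P:infty}
For every $n\ge3$,
\[ \sum_{c\ \text{exceptional},\ n(c)=n}\log|c|\ll2^n. \]
\end{proposition}

\subsection{The case $n\le7$}
It is enough to bound $|c|$ effectively. Let $g$ be as in Lemma \ref{L:square}. By \cite[Section 2]{D}, there is $m\in\Z$ with $c=\phi(m)$ and $g=g_m$, where $(\phi,g_m)$ is one of
\begin{gather*}
(m,\ f^2),\qquad \bigl(-m^2,\ f\pm\tfrac1m\bigr),\qquad \bigl(-(m^2-1)^2,\ x\pm\tfrac{m}{m^2-1}\bigr),\\
\bigl(4m^2(m^2-1),\ x^2\pm\tfrac{x}{m}+\tfrac{2m^2-1}{4m^2(m^2-1)}\bigr).
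\end{gather*}
Regard $m$ as a variable. Then $g_m$ divides $f^2$, so $H(m)=g_m(t_{n-2})$ divides $t_n$ in $\Q[m,1/\phi]$.

The separable polynomial $a_n$ has at least three roots $c_0\notin\{0,-1\}$; for $n=3$, note that $a_3(-1)\neq0$. Such a $c_0$ is not a critical value of $\phi$, so $t_n$ has a simple zero at each point of $\phi^{-1}(c_0)$. The norm of $g_m$ from $\Q(m)$ to $\Q(c)$ is a positive power of $f^2$, since $f^2$ is irreducible over $\Q(c)$. Setting $c=c_0$ and $x=t_{n-2}$, we find that $H$ vanishes somewhere on $\phi^{-1}(c_0)$. Thus $H$ has at least three simple zeros.

Baker \cite{Baker} proved that the integer solutions of $y^2=F(m)$ are effectively bounded when $F\in\Z[m]$ has at least three simple zeros. After multiplying $\pm H$ by a square to clear denominators, we conclude by Lemma \ref{L:square}(3). \qed

\subsection{The case $n\ge8$}
We apply Lemma \ref{L:square}(2) with $\ell=6$. Let $V$ be a variable, and put $T=4^7V$, $R=-T^{128}$, and $t=f_R^{n-6}(0)$. Let $\cO$ be the ring of integers of the field of $128$th roots of unity, which has degree $64$.

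For $1\le j\le6$, each root of $f_R^j$ has the form
\[ \beta=\zeta T^{2^{7-j}}e,\qquad \zeta^{2^j}=1,\qquad e\in1+4^{7-j}V\cO[[V]]. \]
Moreover, under each embedding of $\cO$ in $\C$, the series $e$ is holomorphic on $|T|\le1/2$ with $|e-1|\le j2^{-64}$. Indeed, the roots of $f_R$ are $\pm T^{64}$, and the preimages of $\beta$ are the square roots of $\zeta T^{2^{7-j}}(e+\zeta^{-1}T^{128-2^{7-j}})$.

For $j=6$ we have $t-\beta=-\zeta T^2(e-\zeta^{-1}t/T^2)$, where $t\in R\Z[R]$ and $|t|\le2|R|$ on $|T|\le1/2$. So $t-\beta$ has a square root $w_\beta\in\cO[[V]]$, which is holomorphic and bounded by $1$ on $|T|\le1/2$. None of these bounds depends on $n$.

Consider the sums
\[ \tau=\sum_{\beta\in B}\pm w_\beta, \]
where $B$ is a set of at least $16$ roots of $f_R^6$. There are at most $3^{64}$ of them. They are integral over $\Z[R]$ and are permuted by conjugation over $\Q(R)$.

Each $\tau$ has degree at least $2^{16}$ over $\Q(R)$. To see this, note that $t-\beta$ is the product of the roots of $f_R^{n-6}(x)-\beta$, which form an even number of pairs $\pm x$. So $w_\beta$ is, up to sign, a product of one root from each pair. By Lemma \ref{L:generic}, some automorphism interchanges one such pair and fixes every other root of $f_R^n$. It negates $w_\beta$ and fixes the other $w_{\beta'}$. Hence the $w_\beta$ are linearly independent over $\Q$, and all choices of signs give distinct conjugates of $\tau$.

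Fix $\tau$, and put $I=2^{n+16}$. We seek a non-zero $P\in\Z[X,Y]$ with $\deg_XP<I$ and $\deg_YP<2^{16}$ such that
\[ P(R,\tau)\equiv0\pmod{V^{512I}}. \]
In a $\Z$-basis of $\cO$ this is a system of $2^{15}I$ equations in $2^{16}I$ unknowns. By Cauchy's estimates on $|V|\le2^{-15}$, its coefficients are at most $e^{O(I)}$. Lemma \ref{L:siegel} gives a solution $P$ with coefficients at most $e^{O(I)}$. By the Schwarz lemma,
\begin{equation}\label{E:schwarz}
|P(R,\tau)|\le e^{O(I)}|R|^{4I}\qquad\text{for $|T|\le1/2$}.
\end{equation}

Let $N_\tau\in\Z[R]$ be the product of $P(R,\tau')$ over the conjugates $\tau'$ of $\tau$. It is non-zero, because $\deg_YP$ is less than the degree of $\tau$. On $|R|=1$ we have $|t|\le2^{2^n}$ and $|\beta|\le2$, so the conjugates of $\tau$ specialize to numbers of size $e^{O(2^n)}$. Therefore
\begin{equation}\label{E:Ntau}
\log\max_{|R|=1}|N_\tau(R)|\ll2^n.
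\end{equation}

Now let $c$ be exceptional of level $n$, and choose $T\in\C$ with $R=1/c$. We may assume $|T|\le1/2$. The polynomial $g\circ f^4$ of Lemma \ref{L:square} has degree at least $16$. For a root $\beta$ of it, let $y\in\Q$ be the trace from $\Q(\beta)$ of a square root of $t_{n-6}-\beta$. Then $y$ is the value at $T$ of one of the series $\tau$. As $c^{2^n}y\in\Z$, the corresponding $P$ satisfies $c^{2I}P(1/c,y)\in\Z$. By \eqref{E:schwarz}, this integer has modulus at most $e^{O(I)}|c|^{-2I}$. It therefore vanishes once $|c|$ exceeds an absolute constant, and then $N_\tau(1/c)=0$. The proposition follows from \eqref{E:mahler} and \eqref{E:Ntau}, summed over $\tau$. \qed

\section{An upper bound for the level and the proof of Theorem \ref{level}}\label{S:level}

Let $c$ be exceptional of level $n$, let $g$ be as in Lemma \ref{L:square}, and let $5\le\ell\le n-3$. Put
\[ t=t_{n-\ell},\qquad \Lambda=2^{n-\ell-1}\ge4. \]
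Fix a root $\beta_0$ of $g\circ f^{\ell-2}$ and a square root of $t-\beta_0$ in $\Q(\beta_0)$. Conjugating it, we obtain for every root $\beta$ of $g\circ f^{\ell-2}$ a square root $w_\beta$ of $t-\beta$, such that $\gamma(w_\beta)=w_{\gamma(\beta)}$ for each automorphism $\gamma$.

Let $L$ be a Galois number field containing these roots and a fixed $\sqrt t$. Let $S$ be the set of places of $L$ dividing $c$, and give $v\in S$ the weight $\mu_v=d_v\log|c|_v^{-1}/\lambda$. The places above $p$ have total weight $\mu_p=v_p(c)\log p/\lambda$, so
\[ \sum_{v\in S}\mu_v=1,\qquad \sum_{p\mid c}\mu_p^2=\frac1\nu. \]
For $v\in S$ we have $|t|_v=|c|_v^{-\Lambda}$ by \eqref{E:tp}, and $|t|_v\le1$ at all other places. Put $\xi=1/(4ct)$. Since $|4|_v\ge|c|_v^2$ for $v\in S$, we have
\begin{equation}\label{E:xi}
|\xi|_v\le|c|_v^{\Lambda-3}<1\quad(v\in S),\qquad h(\xi)\ge\Lambda\lambda/4.
\end{equation}
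The series $\sqrt{1-4c\beta X}$ has integral coefficients, so it converges in $L_v$ at $X=\xi$. We define signs $\eps_v(\beta)\in\{\pm1\}$ by
\[ w_\beta=\eps_v(\beta)\sqrt t\,\sqrt{1-4c\beta\xi}\qquad\text{in $L_v$}. \]
The next lemma says that, up to a common sign, they are almost independent.

\begin{lemma}\label{L:bias}
Let $J$ be a non-empty set of roots of $g\circ f^{\ell-2}$ of even cardinality. Then
\[ \Bigl|\sum_{v\in S}\mu_v\prod_{\beta\in J}\eps_v(\beta)\Bigr|\ll\frac{|J|}{\sqrt\Lambda}. \]
\end{lemma}

\begin{proof}
Write $|J|=2j$ and $\chi_v=\prod_{\beta\in J}\eps_v(\beta)$. Let $M=\lfloor\delta\sqrt\Lambda\rfloor$, where $\delta>0$ is a small absolute constant. The claim is trivial if $j>M$, so suppose $j\le M$. Put
\[ \Psi(X)=\prod_{\beta\in J}\sqrt{1-4c\beta X}\in\cO_L[[X]]. \]
At each archimedean place, $\Psi$ is bounded by $2^j$ on $|X|<1/(8|c|)$, so its $i$th coefficient is at most $2^j(8|c|)^i$.

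There are $P,Q\in\cO_L[X]$ of degree at most $M$, with $P\ne0$, such that
\[ P\Psi-Q\equiv0\pmod{X^{2M+1}}. \]
Indeed, this imposes $M$ linear conditions on $P$. By Cramer's rule we may take the non-zero coefficients of $P$ to be minors of this system, up to sign. The coefficients of $P$, $Q$, and $\Delta=P^2\Psi^2-Q^2$ are then at most $e^{O(M^2\lambda)}$ at every archimedean place. The polynomial $\Delta$ is non-zero, since $\Psi^2$ is separable and non-constant. So its roots have height $O(M^2\lambda)$, and \eqref{E:xi} gives $\Delta(\xi)\ne0$ if $\delta$ is small enough.

Let $y=t^{-j}\prod_{\beta\in J}w_\beta$. Then $y=\chi_v\Psi(\xi)$ in $L_v$ for $v\in S$. For either sign $e=\pm1$, the number
\[ \rho=t^{M+j}\bigl(eP(\xi)y-Q(\xi)\bigr)\in L \]
is non-zero, because $\Delta(\xi)\ne0$. If $v\in S$ and $\chi_v=e$, the bracket has absolute value at most $|\xi|_v^{2M}$. If $v\in S$ and $\chi_v=-e$, it has absolute value at most $1$. In both cases
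\[ |\rho|_v\le|t|_v^{\,j-e\chi_vM}\,|4c|_v^{-2M}\qquad(v\in S). \]
At the other finite places, $t$ and the $w_\beta$ are integral, so $|\rho|_v\le|4c|_v^{-2M}$. At archimedean places, $|t|_v\le1$ and $|w_\beta|_v\le2$, so $|\rho|_v\le e^{O(M^2\lambda)}$. The product formula yields
\[ 0\le\Lambda\lambda\Bigl(j-eM\sum_{v\in S}\mu_v\chi_v\Bigr)+O(M^2\lambda). \]
Hence $|\sum\mu_v\chi_v|\le j/M+O(M/\Lambda)\ll j/\sqrt\Lambda$.
\end{proof}

On the other hand, the places above a single prime produce few patterns of signs.

\begin{lemma}\label{L:orbits}
Let $1\le b<2^{\ell-4}$ be an integer. There is a set $B$ of $4b$ roots of $g\circ f^{\ell-2}$ such that, for each $p\mid c$, the restrictions $\eps_v|_B$ with $v\mid p$ take at most $2^{\ell+1}8^b$ values.
\end{lemma}

\begin{proof}
Let $s_i$ be the largest size of an orbit of the automorphism group of the binary tree of depth $i$ on the $\pm1$-valued functions on its leaves. We have $s_2=4$ by inspection, and $s_{i+1}\le2s_i^2$. Hence $2s_i\le8^{2^{i-2}}$ for $i\ge2$.

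Let $\Gamma=\Gal(L/\Q(\beta_0,\sqrt t))$. For $2\le i\le\ell-3$, put
\[ B_i=\{\beta: f^i(\beta)=-f^i(\beta_0)\}. \]
These are disjoint sets of roots of $g\circ f^{\ell-2}$, and $B_i$ is the set of leaves of a binary tree of depth $i$ on which $\Gamma$ acts. Let $B$ be the union of those $B_i$ for which $2^i$ occurs in the binary expansion of $4b$. Then each $\Gamma$-orbit on $\{\pm1\}^B$ has at most $8^b$ elements.

For $\gamma\in\Gamma$ we have $\eps_{\gamma v}(\gamma\beta)=\eps_v(\beta)$. The places above $p$ form at most $[\Q(\beta_0,\sqrt t):\Q]\le2^{\ell+1}$ orbits under $\Gamma$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
The lower bound is contained in Proposition \ref{P:infty}. For the upper bound, let $b$ be the least positive integer with $2^b\ge512b\nu$. Then $2^b\ll b\nu$ and $b\ll\log2\nu$. Choose $\ell$ with $2^{\ell-5}\le b<2^{\ell-4}$, so that $2^{\ell+1}\le64b$. If $n<\ell+3$, then $2^n\ll b$ and we are done.

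Otherwise take $B$ from Lemma \ref{L:orbits}. For $\eps\in\{\pm1\}^B$, let $\pi(\eps)$ be the total weight of the $v\in S$ with $\eps_v|_B=\eps$. Applying Cauchy--Schwarz to the contribution of each prime, we get
\[ \sum_\eps\pi(\eps)^2\ge\sum_{p\mid c}\frac{\mu_p^2}{2^{\ell+1}8^b}\ge\frac1{64b\,8^b\nu}. \]
Now put $\tilde\pi(\eps)=(\pi(\eps)+\pi(-\eps))/2$. For $J\subseteq B$, the Fourier coefficient $\sum_\eps\tilde\pi(\eps)\prod_{\beta\in J}\eps(\beta)$ equals $1$ if $J$ is empty and $0$ if $|J|$ is odd. For all other $J$ it is $O(b/\sqrt\Lambda)$ by Lemma \ref{L:bias}. By Parseval's identity,
\[ \sum_\eps\pi(\eps)^2\le4\sum_\eps\tilde\pi(\eps)^2\le\frac4{16^b}+O\Bigl(\frac{b^2}{\Lambda}\Bigr)\le\frac1{128b\,8^b\nu}+O\Bigl(\frac{b^2}{\Lambda}\Bigr). \]
Comparing the two estimates gives $\Lambda\ll b^38^b\nu\ll b^6\nu^4$. Hence $2^n=2^{\ell+1}\Lambda\ll b^7\nu^4$, as required. The last assertion of the theorem follows from $\nu\le\omega(c)\ll\log|c|$.
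\end{proof}

\section{The proof of Theorem \ref{main}}\label{S:main}

The remaining ingredient is the following estimate.

\begin{proposition}\label{P:top}
If $c$ is exceptional of level $n$, then $\log|c|\ll n\,\nu(c)$.
\end{proposition}

At a prime dividing $c$, the roots of $f^n$ are values of $2^n$ power series with integer coefficients. A factorization of $f^n$ divides these series into classes, in a way that depends on the prime. If there are few primes, some pairs of series fall into the same class more often than the average. We construct a function that vanishes to high order along those pairs.

\subsection{Chains}
A \emph{chain over} an element $U$ of a field is a tuple $z=(z_1,\dots,z_n)$ with
\[ z_i^2=1+4Uz_{i-1}\quad(1\le i\le n),\qquad\text{where } z_0=0. \]
For $U\ne0$ and $r=-1/(16U^2)$, the chains over $U$ correspond to the roots $x$ of $f_r^n$, through $z_i=4Uf_r^{n-i}(x)$. For complex $U$, induction gives $|z_i|\le1+4|U|$.

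If $U$ is a variable, each word $a\in\{\pm1\}^n$ defines a chain $Z_a$ by
\[ Z_{a,i}=a_i\sqrt{1+4UZ_{a,i-1}}\in\Z[[U]]. \]
By induction, these series are holomorphic and bounded by $\sqrt2$ on $|U|\le1/8$. (In this section $a_i$ denotes a letter of the word $a$.)

Put $u=\sqrt{-c}/4$, let $L$ be the splitting field of $f^n$ over $\Q$, and let $c'=c/\gcd(c,16)$. Then $u\in L$, and $h:=h(u)=\frac12\log|c'|$ lies between $\lambda/4$ and $\lambda/2$. There are $2^n$ chains over $u$. Their entries are non-zero algebraic integers of height $O(h)$. Each such chain $z$ therefore extends uniquely to a chain $z(Y)$ over $u+Y$ with entries in $L[[Y]]$. We need a version of Eisenstein's theorem for these series in which the loss is linear in $n$.

\begin{lemma}\label{L:eisenstein}
Let $z$ be a chain over $u$. There are numbers $K_v\ge1$, almost all equal to $1$, such that
\[ \sum_vd_v\log K_v\ll nh, \]
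and such that at each place $v$, on the disc $|Y|_v<1/K_v$ of $\C_v$, every $z_i(Y)$ converges and satisfies $|z_i(Y)-z_i|_v<1$.
\end{lemma}

\begin{proof}
Let $q=2$ if $v$ is archimedean and $q=1$ otherwise. Put
\[ K_{i,v}=q^4\max(1,|u|_v,|z_{i-1}|_v)\max(1,|z_i|_v^{-1})^2,\qquad K_v=\prod_{i=1}^nK_{i,v}. \]
Then $\sum_vd_v\log K_{i,v}\le4\log2+h+h(z_{i-1})+2h(z_i)\ll h$.

Fix $v$. Set $\rho_0=1/K_v$ and $\rho_i=K_{i,v}\rho_{i-1}$, so that $\rho_0\le\dots\le\rho_n=1$. We show by induction that $\Delta_i=z_i(Y)-z_i$ converges and satisfies $|\Delta_i|_v<\rho_i$ on $|Y|_v<\rho_0$, starting from $\Delta_0=0$. We have
\[ z_i(Y)=z_i\sqrt{1+4\eta/z_i^2},\qquad \eta=Yz_{i-1}+(u+Y)\Delta_{i-1}, \]
and
\[ |\eta|_v<q^2\max(1,|u|_v,|z_{i-1}|_v)\rho_{i-1}=q^{-2}\min(1,|z_i|_v)^2\rho_i. \]
Thus $|\eta/z_i^2|_v<q^{-2}$. So the square root converges, and $|\Delta_i|_v\le q^2|\eta/z_i|_v<\rho_i$.
\end{proof}

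\subsection{A biased set of pairs}
Let $S'$ be the set of places of $L$ with $|u|_v<1$; these are the places dividing $c'$. Give them the weights $\mu'_v=d_v\log|u|_v^{-1}/h$, which sum to $1$. If $\mu'_p$ is the total weight above $p$, then
\[ \vartheta:=\sum_p(\mu'_p)^2=\frac1{\nu(c')}\ge\frac1{25\nu}. \]
The inequality holds because the vector $(v_p(c')\log p)_p$ has Euclidean norm at least $\log2$ and lies within $4\log2$ of $(v_p(c)\log p)_p$. If $2^n\vartheta<128$, then Proposition \ref{P:infty} gives $\lambda\ll2^n\ll\nu$, which proves Proposition \ref{P:top}. So we assume
\begin{equation}\label{E:large}
2^n\vartheta\ge128.
\end{equation}

Let $G$ be as in Lemma \ref{L:square}(1). Define $\eps$ to be $1$ on the roots of $G$, $-1$ on their negatives, and $0$ on the other roots of $f^n$. We view $\eps$ as a function on chains over $u$. It is invariant under $\Gal(L/\Q(u))$, it changes sign with $z_n$, and it is non-zero on at least a quarter of the chains.

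For $v\in S'$, evaluation in $L_v$ gives a map $a\mapsto Z_a(u)$ from words to chains over $u$. If two words first differ at the index $i$, then so do their images, since the $i$th entries are opposite and non-zero. So the map is a bijection. Let $\eps_v(a)$ be the value of $\eps$ on the image of $a$. By Galois invariance, the function $\eps_v$ depends only on the place of $\Q(u)$ below $v$. Define
\[ F(a,b)=\sum_{v\in S'}\mu'_v\,\eps_v(a)\eps_v(b)\in[-1,1]. \]
The mean of $F^2$ over all pairs of words is
\[ \sum_{v,v'\in S'}\mu'_v\mu'_{v'}\Bigl(2^{-n}\sum_a\eps_v(a)\eps_{v'}(a)\Bigr)^2\ge\frac1{16}\cdot\frac{\vartheta}{2}. \]
Here we kept only the terms in which $v$ and $v'$ agree on $\Q(u)$, a field with at most two places above each prime.

By \eqref{E:large}, the pairs of words that agree in their first $n-1$ letters contribute at most $2^{1-n}\le\vartheta/64$ to this mean. Say that a pair of distinct words, or of distinct chains, has \emph{type} $(e,j)$ if its first member begins with $e\in\{\pm1\}$ and the two members first differ at the index $j$. We conclude that, for some type $(e,j)$ with $j\le n-1$, the mean of $F^2$ over the set $\Omega$ of pairs of words of that type is at least $\vartheta/64$.

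Let $D=|\Omega|$, write $\langle\cdot\rangle$ for the mean over $\Omega$, and put $\varphi=\max(F,0)$. Changing the last letter of $a$ preserves $\Omega$ and negates $F$. Hence
\begin{equation}\label{E:sigma}
\sigma:=\langle\varphi^2\rangle=\langle\varphi F\rangle=\tfrac12\langle F^2\rangle\ge\vartheta/128\gg1/\nu.
\end{equation}

\subsection{The auxiliary function}

\begin{proof}[Proof of Proposition \ref{P:top}]
For $R=-1/(16U^2)$, the field $\Q(U)$ is the splitting field of $f_R$ over $\Q(R)$. By Lemma \ref{L:generic}, the Galois group of $f_R^n$ over $\Q(U)$ consists of all tree automorphisms fixing the first level. So the pairs $(Z_a,Z_b)$ with $(a,b)\in\Omega$ form a single orbit, and each generates a field of degree $D$ over $\Q(U)$. The chain relations show that this field is spanned by the squarefree monomials in the $2n$ entries. Choose a basis $m_1,\dots,m_D$ among these monomials.

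Let $M$ be an integer that is large in terms of $c$, and put
\[ T=\lceil M(\langle\varphi\rangle+\sigma/2)\rceil\le2M. \]
We seek integers $p_{ik}$, not all zero, such that $\Phi=\sum_{0\le i<T}\sum_{k=1}^Dp_{ik}U^im_k$ satisfies
\begin{equation}\label{E:vanish}
\Phi(U,Z_a,Z_b)\in U^{\lfloor M\varphi(a,b)\rfloor}\Z[[U]]\qquad\text{for all $(a,b)\in\Omega$}.
\end{equation}
The unknowns outnumber the equations by at least $DM\sigma/2$. By Cauchy's estimates on $|U|\le1/8$, for the equation coming from the coefficient of $U^s$ we may take the bound in Lemma \ref{L:siegel} to be $2^{n+1}D8^s$. The logarithms of these bounds have sum at most
\[ \tfrac12DM^2\sigma\log8+DM\log(2^{n+1}D). \]
So for large $M$ there is a solution with $|p_{ik}|\le e^{3M}$. Note that $\sigma$ has cancelled.

Let $N\in\Z[U]$ be the norm of $\Phi$ to $\Q(U)$. It is non-zero because the $m_k$ form a basis. On $|U|=1$ we have $|N(U)|\le(DTe^{3M}5^{2n})^D\le e^{4DM}$.

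Let $\cQ$ be the set of the $D$ pairs of chains over $u$ of type $(e,j)$. For $Q=(z,z')\in\cQ$, put
\[ \Phi_Q(Y)=\Phi(u+Y,z(Y),z'(Y)). \]
The pairs $(z(Y),z'(Y))$ are all the pairs of chains of type $(e,j)$ over $u+Y$, so $\prod_Q\Phi_Q(Y)=N(u+Y)$. In particular each $\Phi_Q$ is non-zero. Write its lowest term as $\delta_QY^{o_Q}$, with $\delta_Q\in L^\times$. By \eqref{E:mahler},
\begin{equation}\label{E:orders}
h\sum_{Q\in\cQ}o_Q\le4DM.
\end{equation}

We now estimate $\delta_Q$ at each place. For $v\notin S'$, let $K_{Q,v}$ be the product of the constants of Lemma \ref{L:eisenstein} for $z$ and $z'$. On $|Y|_v<1/K_{Q,v}$ we have $|\Phi_Q|_v\le\max(1,|u|_v)^T$ if $v$ is finite. If $v$ is archimedean, the same bound holds with the additional factor $DTe^{3M}2^T(2+4|u|_v)^{2n}\le e^{5M}$. Cauchy's estimates give
\[ \log|\delta_Q|_v\le o_Q\log K_{Q,v}+T\log^+|u|_v+\begin{cases}5M&\text{if $v\mid\infty$,}\\0&\text{otherwise.}\end{cases} \]
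For $v\in S'$, let $Q_v=(a,b)\in\Omega$ be the pair of words that evaluates to $Q$ in $L_v$. Then $\Phi_Q(Y)$ is the expansion about $U=u$ of the series in \eqref{E:vanish}, so
\[ \log|\delta_Q|_v\le\bigl(o_Q+1-M\varphi(Q_v)\bigr)\log|u|_v^{-1}. \]
The product formula and Lemma \ref{L:eisenstein} now yield
\begin{equation}\label{E:product}
Mh\sum_{v\in S'}\mu'_v\,\varphi(Q_v)\le(T+1)h+5M+O(nh\,o_Q).
\end{equation}

Finally, we average \eqref{E:product} over $Q=(z,z')$ with the weights
\[ W(Q)=\frac{1+\eps(z)\eps(z')}{D}. \]
These lie in $[0,2/D]$, and they sum to $1$ because negating $z_n$ preserves $\cQ$. For each $v\in S'$ the map $Q\mapsto Q_v$ is a bijection from $\cQ$ to $\Omega$. Therefore
\[ \sum_QW(Q)\sum_{v\in S'}\mu'_v\,\varphi(Q_v)=\langle(1+F)\varphi\rangle=\langle\varphi\rangle+\sigma. \]
Using \eqref{E:orders} and the definition of $T$, we obtain
\[ \tfrac12M\sigma h\le2h+O(nM). \]
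Letting $M\to\infty$ gives $\sigma h\ll n$. By \eqref{E:sigma}, $\lambda\le4h\ll n\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be exceptional. Theorem \ref{level} gives $n(c)\ll\log2\nu$, so Proposition \ref{P:top} gives
\begin{equation}\label{E:final}
\log|c|\ll\nu(c)\log2\nu(c)\le\omega(c)\log2\omega(c).
\end{equation}
This is the contrapositive of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose $c$ is exceptional. Since $\nu\ll\lambda$, \eqref{E:final} gives $\omega(c)\ge\nu\gg\lambda/\log\lambda$, which rules out (1) for small $\kappa$. If a prime power $q$ divides $c$, then $\nu\le\lambda^2/(\log q)^2$, so $(\log q)^2\ll\lambda\log\lambda$. This rules out (2). If $c=\pm m^j$, then $j\log|m|\ll\omega(m)\log2\omega(m)\ll\log|m|$, which rules out (3).
\end{proof}

\section{Applications to the number of exceptional values}\label{S:count}

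\begin{proof}[Proof of part (a) of Theorem \ref{count}]
For $|c|\le X$ we have $\nu(c)\le\omega(c)\ll\log X/\log\log X$. If $c$ is exceptional, Theorem \ref{level} gives
\begin{equation}\label{E:nX}
2^{n(c)}\ll(\log X)^4(\log\log X)^3.
\end{equation}
Summing Proposition \ref{P:infty} over these levels, we find that the sum of $\log|c|$ over all exceptional $c$ with $|c|\le X$ obeys the same bound. Hence $O((\log X\log\log X)^3)$ of them satisfy $\sqrt X<|c|\le X$. Now replace $X$ by $X^{1/2},X^{1/4},\dots$ and sum.
\end{proof}

For part (b) we add a gap principle, based on the descent and the change of variables in \cite[Sections 4 and 5]{D}.

\begin{lemma}\label{L:gap}
There is an absolute constant $X_0$ such that, for $X\ge X_0$ and $n\ge3$, at most four even integers $c\in[X,X^{3/2}]$ make $a_n(c)$ a square.
\end{lemma}

\begin{proof}
Put $N=2^{n-1}-1$ and $\theta=2^{1/N}$. By \cite[Lemma 4.1]{D}, such a $c$ is a product $c_1c_2$ of integers with $c_2^N-c_1^N/4=a_{n-1}(c)$. The point $(x,y)=(c_1/\theta,\theta c_2)$ lies in a lattice of covolume $1$ that depends only on $n$, and
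\[ xy=c,\qquad y^N-x^N=2a_{n-1}(c)=2c^{(N+1)/2}t_{n-1}. \]
Write $(x,y)=\pm\sqrt c\,(e^{\mp s},e^{\pm s})$ with $s$ real. Then $\sinh(Ns)=t_{n-1}/\sqrt r$ and $y-x=2\sqrt c\sinh s$. Hence
\begin{equation}\label{E:curve}
\frac N2(y-x)=A\Bigl(\frac1{xy}\Bigr),\qquad A(r)=\frac N{\sqrt r}\sinh\Bigl(\frac1N\arsinh\frac{t_{n-1}}{\sqrt r}\Bigr).
\end{equation}
Since $|t_{n-1}|\le2|r|$, the function $A$ is holomorphic on $|r|\le1/16$ and bounded there independently of $n$. From $t_{n-1}=r+r^2+\cdots$ we get
\[ A(r)=1+\Bigl(\frac56+\frac1{6N^2}\Bigr)r+\cdots. \]
So, uniformly in $n$, we have $A(r)=1+O(r)$, $A'(r)\ge1/2$, and $A''(r)=O(1)$ for small $r>0$.

Suppose there are five values of $c$. Then three of the points lie in the same quadrant. They satisfy $y-x=2/N+O(1/X)$ and $|x|,|y|\ll X^{3/4}$, so they span a triangle of area $O(X^{-1/4})$. For large $X$ they must therefore be collinear.

Parametrize affinely the shortest segment containing them, and consider $r=1/(xy)$ along it. We have $(\log r)''>0$. Hence $r\le1/X$ on the whole segment, and $rr''>(r')^2$. Therefore
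\[ (A\circ r)''=A'r''+A''(r')^2\ge r''\bigl(A'-|A''|r\bigr)>0. \]
A strictly convex function cannot agree with an affine function at three points, which contradicts \eqref{E:curve}.
\end{proof}

\begin{proof}[Proof of part (b) of Theorem \ref{count}]
Let $c$ be exceptional with $f^2$ irreducible and $|c|\le X$. By cases (1) and (4) of \cite[Theorem 1.3]{D}, $c$ is positive and even. By Lemma \ref{L:square}(3), $a_{n(c)}(c)$ is a square. Lemma \ref{L:gap} leaves $O(\log\log X)$ values of $c$ for each level, and \eqref{E:nX} leaves $O(\log\log X)$ levels.
\end{proof}

\begin{remark}
Every $c$ with $|c|\ge2$ satisfies $\log|c|\gg\nu(c)\log2\nu(c)$. So if the upper bound in Theorem \ref{level} could be lowered to $2^{n(c)}=o(\nu\log\nu)$ as $\nu\to\infty$, there would be only finitely many exceptional values. Our proof does not reach this.
\end{remark}

\end{document}
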